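\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\ft#1{\widehat{\chi}_{#1}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Fuglede's conjecture and the vertices of the octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Farkas, Matolcsi and M\'ora \cite{fmm} showed that some finite union of unit cubes tiles $\RR^3$
without being spectral. We give a short, self-contained proof of this theorem. The six points
$\pm e_1,\pm e_2,\pm e_3$ tile $\ZZ_{12}^3$, and they have no universal spectrum because among any
five points of $\ZZ_3^3$ there are two which differ in exactly two coordinates. A single
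construction then leads to the Euclidean example. No Hadamard matrices, tables or computer
calculations are involved.

The same observation on five points gives a short proof that the sufficient condition of
Lagarias and Szab\'o for a universal spectrum is not necessary.
\end{abstract}

\section{Introduction}

We begin with the notation and the basic notions. Let $G$ be a finite Abelian group or $\RR^d$,
and write $|A|$ for the cardinality or the Lebesgue measure of $A\subset G$. In $\RR^d$ we
disregard null sets, so it does not matter whether cubes are taken open or half-open. The Fourier
transform of the indicator function of $A$ is denoted by $\ft A$, and its zero-set by $Z_A$. The
groups $\ZZ_n^d$ and $\RR^d$ are identified with their duals, so that
$$
\ft A(h)=\sum_{x\in A}e^{-2\pi i\langle h,x\rangle/n}\qquad\text{and}\qquad
\ft A(\xi)=\int_A e^{-2\pi i\langle \xi,x\rangle}\,dx,
$$
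respectively. The standard basis vectors are $e_1,\dots,e_d$.

\begin{definition}
Let $A\subset G$ with $0<|A|<\infty$. A \emph{spectrum} of $A$ is a set of characters whose
restrictions to $A$ form an orthogonal basis of $L^2(A)$. If there is one, $A$ is called
\emph{spectral}.
\end{definition}

Two characters are orthogonal on $A$ precisely when their difference lies in $Z_A$. In a finite
group, therefore, $S$ is a spectrum of $A$ if and only if $|S|=|A|$ and
$S-S\subset Z_A\cup\{0\}$.

\begin{definition}
A set $T\subset G$ is a \emph{tile}, with \emph{tiling complement} $A$, if the translates $x+T$,
$x\in A$, partition $G$. For finite $G$, a \emph{universal spectrum} of the tile $T$ is a common
spectrum of all its tiling complements.
\end{definition}

Fuglede \cite{fug} conjectured that the tiles of $\RR^d$ are the same as its spectral sets, and
Lagarias and Wang \cite{lagwang} conjectured that tiles of finite groups have universal spectra.
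The implication ``spectral $\rightarrow$ tile'' was disproved by Tao \cite{tao} in dimension 5,
and then in dimensions 4 and 3 in \cite{matolcsi,hadamard}. The implication ``tile $\rightarrow$
spectral'' was disproved, together with the Universal Spectrum Conjecture, by Kolountzakis and
Matolcsi \cite{nspec} in dimension 5, by Farkas and R\'ev\'esz \cite{revfark} in dimension 4, and
by Farkas, Matolcsi and M\'ora \cite{fmm} in dimension 3. Recently Zhang \cite{zhang} gave
counterexamples to both implications in the plane.

Our aim is a simple proof of the main theorem of \cite{fmm}: \emph{some finite union of unit cubes
tiles $\RR^3$ and is not spectral} (Corollary \ref{main} below). The original proof starts from a
$6\times6$ complex Hadamard matrix, and obtains the tiling complements of a set in $\ZZ_{24}^3$
from a specially adjusted $18\times6$ table of residues. The theorem also follows from Zhang's
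stronger result. There a 12-point subset of $\ZZ_{12}^2$ is given by a list of values, three
tilings are verified separately, and a parity count excludes a common spectrum. Both proofs go on
to build a non-spectral tile in a larger finite group, and then quote two theorems of
\cite{nspec} to pass to $\ZZ^d$ and to $\RR^d$.

Here the finite example is the vertex set of the octahedron. All the tilings we need come from the
fact that $\pm1,\pm3,\pm5$ are the odd residues modulo 12, and a common spectrum is excluded by the
inequality $27/6>4$. This example, which appears to be new, is the main simplification and is given
in Section \ref{sec:example}. Before it, in Section \ref{sec:transfer}, we go from a tile without
universal spectrum to $\RR^d$ in one step. These two sections use nothing beyond the identities of
Parseval and Plancherel. The Appendix, which is not needed for the main theorem, proves the two
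other results of \cite{fmm}.

Several ideas are taken from earlier work. Placing different complements of one tile in parallel
layers, repeating the result along a large grid, and locating a spectrum in small cells are due to
Kolountzakis and Matolcsi \cite[Sections 3 and 4]{nspec}. Weighting the layers to prevent
cancellation is from \cite{fmm}. Section \ref{sec:transfer} merges and shortens these arguments.
Tiling complements are obtained as pre-images under homomorphisms, as in
\cite{szegedy,nspec,fmm}, and the use of six points against a group of order $3^d$ goes back to
Tao \cite{tao}.

\section{From tiles without universal spectra to non-spectral tiles}\label{sec:transfer}

We cut the unit cube into slabs and attach a different tiling complement to each slab.

\begin{proposition}\label{transfer}
Suppose that $T\subset\ZZ_n^d$ has tiling complements $A_1,\dots,A_m$ with no common spectrum. Then
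some finite union of unit cubes tiles $\RR^d$ and is not spectral.
\end{proposition}

\begin{proof}
Regard $T$ and the $A_j$ as subsets of $\{0,\dots,n-1\}^d$. All the $A_j$ have $a:=n^d/|T|$
elements. Let $t$ and $k$ be large integers. Cut $[0,1)^d$ along the first coordinate into slabs
$C_1,\dots,C_m$ with widths proportional to $t,t^2,\dots,t^m$, and put
$$
E:=\bigcup_{j=1}^m(A_j+C_j),\qquad \Omega:=E+n\{0,\dots,k-1\}^d .
$$
Then $|\Omega|=ak^d$. The translates of $A_j+C_j$ by $T+n\ZZ^d$ partition $\ZZ^d+C_j$. Hence $E$
tiles $\RR^d$ with complement $T+n\ZZ^d$, and $\Omega$ tiles with complement $T+kn\ZZ^d$. The slabs
have rational vertices, so a dilate of $\Omega$ is a finite union of unit cubes with integer
vertices. Dilations preserve tiling and spectrality, and it remains to choose $t$ and $k$ so that
$\Omega$ is not spectral.

Let $H$ be the finite set of those $h\in\ZZ^d$ with $\|h\|_\infty<n$ for which some
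$\ft{A_j}(h)$, computed in $\ZZ_n^d$, is non-zero. For $h\in H$ consider
$$
\ft E(h/n)=\sum_{j=1}^m\ft{A_j}(h)\,\ft{C_j}(h/n).
$$
The ratio $|\ft{C_j}(h/n)|/|C_j|$ is a product of $d$ factors $\frac{\sin\pi u}{\pi u}$ with
$|u|\le1-1/n$, so it lies between two positive constants independent of $t$. Thus, for large $t$,
the last non-zero term of the sum outweighs all the others together. Fix $t$ so that
$\ft E(h/n)\ne0$ for all $h\in H$. Next, for $\delta\in\RR^d$,
$$
\ft\Omega(h/n+\delta)=\ft E(h/n+\delta)\prod_{\nu=1}^d\sum_{r=0}^{k-1}e^{-2\pi i rn\delta_\nu},
$$
and none of the geometric sums vanishes if $\|\delta\|_\infty<1/(kn)$. As $\ft E$ is continuous, we
can fix $k$ so large that
\begin{equation}\label{nonzero}
\ft\Omega(h/n+\delta)\ne0\qquad\text{whenever } h\in H \text{ and } \|\delta\|_\infty<1/(kn).
\end{equation}

Assume that $\Lambda$ is a spectrum of $\Omega$. Parseval's identity for the function
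$e^{2\pi i\langle\xi,x\rangle}$ reads $\sum_{\lambda\in\Lambda}|\ft\Omega(\lambda-\xi)|^2=|\Omega|^2$.
Integrating it in $\xi$ over the set
$$
W:=\tfrac1n\{0,\dots,n-1\}^d+\bigl[0,\tfrac1{kn}\bigr)^d,
$$
of measure $k^{-d}$, we get
$$
\int_{\RR^d}|\ft\Omega(y)|^2\cdot\#\bigl(\Lambda\cap(y+W)\bigr)\,dy=|\Omega|^2k^{-d}=a|\Omega|.
$$
Since $\int|\ft\Omega|^2=|\Omega|$, some translate $y+W$ contains $a$ distinct points of $\Lambda$.
Write them as $y+s_p/n+\eta_p$ for $p=1,\dots,a$, where $s_p\in\{0,\dots,n-1\}^d$ and
$\eta_p\in[0,\frac1{kn})^d$. Their differences are zeros of $\ft\Omega$, so \eqref{nonzero} gives
$s_p-s_q\notin H$ for $p\ne q$. That is, every $\ft{A_j}$ vanishes at $s_p-s_q$, and in particular
$s_p\neq s_q$. Hence $\{s_1,\dots,s_a\}$ is a common spectrum of the $A_j$, a contradiction.
\end{proof}

\section{A 3-dimensional example: the octahedron}\label{sec:example}

We now need a tile without universal spectrum in some $\ZZ_n^3$. The obstruction is the following
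elementary fact.

\begin{lemma}\label{five}
If no two points of $S\subset\ZZ_3^3$ differ in exactly two coordinates, then $|S|\le4$.
\end{lemma}

\begin{proof}
Any two points of $S$ differ either in at most one coordinate or in all three. By the triangle
inequality for the Hamming distance, the first alternative is an equivalence relation on $S$. Let
$r$ be the number of classes. A class with $s$ points lies on a line parallel to an axis, so it
takes $s$ different values in one of the coordinates. Each of the other $r-1$ classes needs a
further value of its own in that coordinate. Thus $s+r-1\le3$, and $|S|\le r(4-r)\le4$.
\end{proof}

\begin{proposition}\label{octa}
The set $T:=\{\pm e_1,\pm e_2,\pm e_3\}$ tiles $\ZZ_{12}^3$ and has no universal spectrum.
\end{proposition}

\begin{proof}
Let $v$ be any vector obtained from $(1,3,5)$ by permuting the coordinates and changing signs. Then
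$x\mapsto\langle v,x\rangle$ maps $T$ bijectively onto $\{\pm1,\pm3,\pm5\}$, the set of odd residues
modulo 12. For each $x\in\ZZ_{12}^3$ exactly one of $\langle v,x\rangle$ and $\langle v,x\rangle-3$ is
odd. Hence exactly one point of $x-T$ lies in
$$
A_v:=\{z\in\ZZ_{12}^3:\ \langle v,z\rangle\in\{0,3\}\},
$$
which means that $A_v$ is a tiling complement of $T$. The character $4v$ is identically 1 on $A_v$,
so $4v\notin Z_{A_v}$.

A universal spectrum $S$ would contain one sixth of the points of $\ZZ_{12}^3$. It would therefore
have at least $27/6>4$ points in some coset of the subgroup $\{0,\pm4\}^3\cong\ZZ_3^3$. By Lemma
\ref{five}, some $h\in S-S$ has one coordinate $0$ and the other two in $\{4,-4\}$. Multiplication by
4 sends $3,\pm1,\pm5$ to $0,\pm4,\mp4$ modulo 12, so $h=4v$ for one of our vectors $v$. But then $S$
is not a spectrum of $A_v$.
\end{proof}

\noindent Propositions \ref{octa} and \ref{transfer} together give the theorem of Farkas, Matolcsi
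and M\'ora:

\begin{corollary}\label{main}
Some finite union of unit cubes tiles $\RR^3$ by translations and has no spectrum.
\end{corollary}

\begin{remark}
Appending zero coordinates to the points of $T$, to the vectors $v$ and to the subgroup
$\{0,\pm4\}^3$ gives the same proof in every dimension $d\ge3$. The example does not reach the
plane. For that case one can apply Proposition \ref{transfer} to the three complements found by
Zhang \cite{zhang}.
\end{remark}

\begin{remark}
In \cite{nspec,fmm} the differences forbidden to a universal spectrum include all the non-zero
differences of a six-point set which is spectral but does not tile. This is where a Hadamard matrix
is needed. Lemma \ref{five} bounds the density of a set avoiding the forbidden differences directly,
so no counterexample to the other direction of Fuglede's conjecture is used.
\end{remark}

\section{Appendix}

We prove here the two remaining results of \cite{fmm}. The dimension of a finite Abelian group is
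the least number of its generators. For the first result we follow the argument of \cite{fmm},
using the explicit weights of Section \ref{sec:transfer}.

\begin{proposition}
Let $d\ge1$. Every tile of every $d$-dimensional finite Abelian group has a universal spectrum if
and only if every tile of every such group is spectral.
\end{proposition}

\begin{proof}
A tile is a complement of each of its own complements, which gives the ``only if'' part. Conversely,
let $G$ have dimension $d$, and let $T\subset G$ have complements $A_1,\dots,A_m$, of size $a$, with
no common spectrum. Take a large multiple $t$ of $|G|$ and put $p:=1+t+\dots+t^{m-1}$. As $p$ is
prime to $|G|$, the group $G\times\ZZ_p$ also has dimension $d$. Form $R\subset G\times\ZZ_p$ by
filling $t^{j-1}$ of the $p$ layers $G\times\{l\}$ with a copy of $A_j$, for $j=1,\dots,m$. Then $R$
tiles with complement $T\times\{0\}$. For large $t$, the sum
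$\ft R(h,0)=\sum_jt^{j-1}\ft{A_j}(h)$ vanishes only if all its terms do. A spectrum of $R$ would have
$pa$ elements, hence $a$ elements with the same last coordinate. Their projections to $\widehat G$
would be a common spectrum of the $A_j$. So $R$ is not spectral.
\end{proof}

If $A$ is a tiling complement of $T$ in a finite group $G$, then $\ft T\ft A=\ft G$ vanishes away
from $0$. This gives the condition of Lagarias and Szab\'o \cite{lagszab}: any
$S\subset\widehat G$ with
\begin{equation}\label{ls}
|S|=|G|/|T|\qquad\text{and}\qquad(S-S)\cap Z_T=\emptyset
\end{equation}
is a universal spectrum of $T$. In \cite{fmm} a computer-generated case analysis in $\ZZ_6^4$ shows
that a universal spectrum may exist when no such $S$ does. We use the same plan, namely to force
some periodicity on all complements, but with the octahedron it takes only a few lines.

\begin{proposition}
In $G=\ZZ_3^3\times\ZZ_2$ the set $T:=\{(e_i,0),(-e_i,1):\ i=1,2,3\}$ is a tile with a universal
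spectrum, but no set $S$ satisfies \eqref{ls}.
\end{proposition}

\begin{proof}
The homomorphism $(x,y)\mapsto(x_1-x_2,y)$ maps $T$ bijectively onto $\ZZ_3\times\ZZ_2$, so its kernel
is a tiling complement. Among any $|G|/|T|=9$ characters, five have the same last coordinate. By
Lemma \ref{five}, two of these differ by some $(h,0)$, where $h$ has exactly two non-zero
coordinates. As $\ft T(h,0)=\sum_i2\cos(2\pi h_i/3)=2-1-1=0$, condition \eqref{ls} cannot hold.

Let $A$ be any tiling complement of $T$, and put $u:=(1,1,1)$. We claim that $A+(u,0)=A$. Translates
of $A$ are complements too, so it is enough to show that $0\in A$ implies $(u,0)\in A$. The point
$(u-e_3,1)$ is covered by $A+T$, so $A$ contains one of
$$
(e_1,1),\quad(e_2,1),\quad(e_1-e_2,0),\quad(e_2-e_1,0),\quad(u+e_3,1),\quad(u,0).
$$
The first four lie in $T-T$ (note that $e_i=-e_i-e_i$), and are excluded because
$(A-A)\cap(T-T)=\{0\}$. If $(u,0)\notin A$, then $(u+e_3,1)\in A$, and by symmetry also
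$(u+e_2,1)\in A$. These two points differ by a non-zero element of $T-T$, which is impossible. This
proves the claim.

It follows that $\ft A(h,0)=0$ whenever $\langle h,u\rangle\ne0$. In the 9-element subgroup
$U:=\{(h,0):h_1=h_2\}$, the only non-zero elements with $\langle h,u\rangle=0$ are $(\pm u,0)$. There
$\ft T=-3\ne0$, so $\ft A$ vanishes at these points as well. Thus $U$ is a spectrum of every tiling
complement of $T$.
\end{proof}

\end{document}
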